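\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\NN}{\mathcal N}
\newcommand{\YY}{\mathcal Y}
\newcommand{\VV}{\mathcal V}
\newcommand{\EE}{\mathcal E}
\newcommand{\wY}{\widetilde Y}
\newcommand{\Ns}{\mathrm{Ns}}
\newcommand{\HH}{\mathrm H}

\begin{document}

\title[Rank 2 bundles and hyperplane sections]{A refined stable restriction theorem for rank 2 vector bundles on projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
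We study the hyperplane sections of a smooth projective variety $X$ of dimension $n\ge 3$ on which a given stable rank 2 vector bundle is not stable. For $n=3$ we determine all the cases in which they fill a hypersurface of the dual projective space. This was known for $\PP^3$ (Coand\u a) and for the quadric (Coand\u a and Faenzi). For $n=4$ the only such case is that of the spinor bundles on the quadric. For $n\ge5$ these sections form a set of codimension at least $n-1$, and the bound is optimal. In particular, Barth's restriction theorem holds on every $X$ with three exceptions: null correlation bundles, the spinor bundle on the quadric threefold, and relative tangent bundles of threefold scrolls over curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP=\PP^N$ be a smooth, connected, nondegenerate complex projective variety of dimension $n\ge3$, and let $E$ be a rank 2 vector bundle on $X$, slope stable with respect to $\OO_X(1)$. Denote by $\Ns(E)\subset\PP^\vee$ the closed set of hyperplanes $H$ such that $X\cap H$ is not integral or $E|_{X\cap H}$ is not stable.

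For $X=\PP^n$, Barth \cite{Ba77} proved that $\Ns(E)\neq\PP^\vee$ unless $n=3$ and $E$ is a twist of a null correlation bundle. Coand\u a \cite{Co92} found the bundles on $\PP^3$ for which $\Ns(E)$ contains a surface. On the quadric threefold $Q_3$, the analogue of Barth's theorem is due to Ein and Sols \cite{ES84}. Coand\u a and Faenzi \cite{CF} added the missing exception, the spinor bundle, and classified the bundles on $Q_3$ for which $\Ns(E)$ contains a hypersurface. On an arbitrary $X$, Maruyama \cite{Ma80} showed that the restriction of $E$ to a general hyperplane section is \emph{semi}stable. The general results on stability, such as \cite{MR84} and \cite{La04}, concern divisors whose degree is large in terms of $E$.

We extend the classification of \cite{CF} from the quadric to all smooth varieties. One construction is needed for the statement. For $x\in\PP$, let $x^\perp=\PP(U)$ be the space of hyperplanes through $x$, and let $\phi_x$ be the projection from $x$. A \emph{fibration with centre $x$} on a threefold $X$ is a morphism $\rho:X\to B$ onto a smooth curve, together with a rank 3 quotient bundle $\VV$ of $U\otimes\OO_B$ such that the evaluation $U\otimes\OO_X\to\OO_X(1)$ factors through $\rho^*\VV$. Geometrically, the fibres of $\rho$ lie in a family of 3-planes through $x$. We put
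\[
\EE_\rho:=\mathrm{Coker}\,(\OO_X(-1)\longrightarrow\rho^*\VV^*).
\]
This rank 2 reflexive sheaf is locally free if and only if $x\notin X$.

\begin{thm}\label{T:three}
Assume that $n=3$ and $X\ne\PP^3$. An irreducible hypersurface $\Sigma\subset\PP^\vee$ is contained in $\Ns(E)$ if and only if, after tensoring $E$ by a line bundle, one of the following holds.

\emph{(i)} $X=Q_3$ and $E$ is the spinor bundle, or $X$ is a scroll over a curve $B$ and $E=T_{X/B}$. Here $\Sigma$ is arbitrary.

\emph{(ii)} $N=4$, $\Sigma=x^\perp$ with $x\notin X$, and $E$ is the pull-back of a null correlation bundle by $\phi_x:X\to\PP^3$.

\emph{(iii)} $N=5$ and $X$ lies on a quadric $Q$. Either $Q$ is smooth, $\Sigma=Q^\vee$ and $E$ is the restriction of a spinor bundle of $Q$; or $Q$ is a cone over $Q_3$ with vertex $x\notin X$, $\Sigma=x^\perp$ and $E$ is the pull-back of the spinor bundle of $Q_3$.

\emph{(iv)} $E$ has a pencil of sections whose determinant vanishes on a divisor $S$ of degree $2$, and the general member of the pencil vanishes on a line which moves with it. Either $S$ is a smooth quadric and $\Sigma=S^\vee$; or $S$ is a quadric cone or a double plane, the lines pass through a point $x$, and $\Sigma=x^\perp$.

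\emph{(v)} $\Sigma=x^\perp$ and $X$ has a fibration $\rho$ with centre $x$. Either $x\notin X$ and $E=\EE_\rho$; or $x$ lies on a plane $P\subset X$ and $E$ is the kernel of an epimorphism $\EE_\rho\to\OO_P(j)$ with $j\in\{0,1\}$.
\end{thm}

For instance, if $X$ has Picard number 1 and degree at least 3, only (ii) and (iii) are possible. If moreover $N\ge6$, then $\Ns(E)$ has codimension at least 2 for every $E$. In higher dimension the answer is simpler.

\begin{thm}\label{T:high}
If $n=4$, then $\Ns(E)$ has codimension at least $2$, unless $X$ is a quadric and $E$ is a twist of a spinor bundle; its components not contained in $X^\vee$ have codimension at least $3$. If $n\ge5$, then $\Ns(E)$ has codimension at least $n-1$. The bound $2$ for $n=4$ and the bound $n-1$ for every $n\ge5$ are attained.
\end{thm}

In cases (ii)--(v) the degree of $\Sigma$ is at most 2. Applying Theorem~\ref{T:three} to a cubic hypersurface, and using Theorem~\ref{T:high} and Barth's theorem, one gets:

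\begin{corol}\label{C:barth}
The restriction of $E$ to a general hyperplane section of $X$ is stable, unless $n=3$ and $E$ is a twist of a null correlation bundle on $\PP^3$, of the spinor bundle on $Q_3$, or of the relative tangent bundle of a scroll.
\end{corol}

The case $X=Q_3$ of Theorem~\ref{T:three} is \cite[Thms.~1.1 and 1.2]{CF}, and is not reproved here: apart from the spinor bundle, the exceptions found there are (ii), and (iv) with $S$ smooth. We do not treat reflexive sheaves, nor do we list the components of codimension 2 for $n=4$.

As in \cite{Ba77,Co92,CF}, the main tool is the Standard Construction of Van de Ven, Grauert--M\"ulich and Barth. In Section~\ref{S:pairs} we compare the destabilizing subsheaves on two hyperplane sections, an idea which goes back to Maruyama \cite{Ma80}; see also Hein \cite[Sect.~2.1]{He99}. In Section~\ref{S:standard} this shows that the Standard Construction produces a family of planes of one of two kinds. These are studied in Sections~\ref{S:conical} and~\ref{S:ruled}. The integrability argument of Lemma~\ref{L:int} is in the spirit of the Ward correspondence \cite{AW77}. Theorem~\ref{T:high} is proved in Section~\ref{S:high}.

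\subsection*{Notation and conventions}
(i) We put $V=\HH^0(\OO_\PP(1))$. For $h\in\PP^\vee=\PP(V)$, $H$ is the corresponding hyperplane and $Y=Y_h=X\cap H$. For $K\subset\PP$, $K^\perp$ is the linear space of hyperplanes containing $K$, and $K^\vee$ is the dual variety. Degrees are taken with respect to the hyperplane class $\eta$. Projective bundles parametrize lines. A \emph{twist} is a tensor product with any line bundle. Closedness of $\Ns(E)$ follows from Grothendieck's boundedness lemma and the properness of the relative Quot scheme, as in \cite[Prop.~2.3.1]{HL97}.

(ii) A \emph{scroll} is a $\PP^{n-1}$-bundle over a smooth curve with linearly embedded fibres. A hyperplane section of a scroll is singular exactly when it contains a fibre, so $X^\vee$ is not a hypersurface. A line not contained in a fibre is a section, called a \emph{directrix}. Since the fibres are disjoint, at most one directrix passes through a point.

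(iii) We use the following standard facts.

(F1) The divisor $K_X+(n-1)\eta$ is nef unless $X$ is linear, a quadric or a scroll \cite[Sect.~7.2]{BS95}. So $X$ is one of these if it contains a line $\ell$ with $\deg\NN_{\ell/X}\ge n-2$. For $n=3$ this applies if infinitely many lines pass through a general point.

(F2) Let $\Sigma\subset\PP^\vee$ be an irreducible hypersurface, with tangent hyperplane $x^\perp$ at a general point $h$. Then $x$ is a general point of $\Sigma^\vee$, and the second fundamental form of $\Sigma$ at $h$ has rank $\dim\Sigma^\vee$. If $\Sigma\ne X^\vee$, then $Y_h$ is smooth. If $\Sigma=X^\vee$, its only singularity is an ordinary node at $x$. See \cite[Ch.~1]{GKZ94}.

(F3) An irreducible $r$-dimensional variety containing a two-dimensional family of $(r-1)$-planes is linear. Indeed, the members through a general point sweep it out and lie in the tangent space.

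\section{Pairs of hyperplane sections}\label{S:pairs}

In this section $\Sigma\subset\Ns(E)$ is an irreducible closed subset of codimension $c\le n-2$. We exclude the case $X=Q_3$, $\Sigma=X^\vee$. The embedded tangent space of $\Sigma$ at a general point $h$ is $\Lambda^\perp$, for a linear space $\Lambda\subset H$ of dimension $c-1\le n-3$. We identify $T_h\Sigma$ with the space $W\subset V/\CC h$ of linear forms on $H$ vanishing on $\Lambda$. For $w\in W$, put $C_w=Y\cap\{w=0\}$.

\begin{lem}\label{L:bertini}
Let $h,h'\in\Sigma$ and $w\in W$ be general. Then $Y$ is normal, and $C_w$ and $C:=Y\cap Y'$ are integral. Both $Y$ and $Y'$ are smooth along $C$ outside a subset of codimension $\ge2$ in $C$.
\end{lem}

\begin{proof}
The incidence variety in $X\times\Sigma$ is smooth over $X$ at $(y,h)$ if $y\notin\Lambda$. By generic smoothness, $\mathrm{Sing}\,Y\subset\Lambda$, so $Y$ is normal. If $Y'$ contained an $(n-3)$-dimensional component of $\mathrm{Sing}\,Y$, this component would be $\Lambda$, and $\Sigma=\Lambda^\perp$. But a general hyperplane through $\Lambda$ is not tangent to $X$ at a general point of $\Lambda$. This proves the last assertion.

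By Bertini's theorems $C_w$ is integral, unless the projection from $\Lambda$ maps $Y$ onto a curve. In that case $\dim\Lambda=n-3$ and $Y$ is a cone with vertex $\Lambda$. Since $Y$ spans $H$, we get $H\subset T_pX$ for all $p\in\Lambda$. Then either $X$ is linear, and so is $C_w$, or $X$ is a hypersurface to which $H$ is tangent along $\Lambda$. The Gauss map being finite, the second possibility forces $n=3$ and $\Sigma=X^\vee$. By (F2), $X$ is then a quadric, a case we have excluded. Finally, $C_w$ is a flat limit of schemes $Y\cap Y'$, so $C$ is integral too.
\end{proof}

Using the relative Quot scheme, choose a smooth irreducible variety $\Sigma'$, \'etale over an open subset of $\Sigma$, and a family of saturated rank 1 subsheaves
\[
s_h:L_h\longrightarrow E_{Y_h},\qquad 2\deg L_h\ge\deg E\qquad(h\in\Sigma').
\]
We shrink $\Sigma'$ whenever convenient, and we denote a point of $\Sigma'$ and its image by the same letter. Let $\YY\subset X\times\Sigma'$ be the incidence variety. The family defines a rational map over $X$,
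\[
\psi:\YY\dashrightarrow\PP(E),\qquad\psi(y,h)=L_h(y).
\]
Let $\wY_h\subset\PP(E)$ be the closure of the image of $Y_h$.

\begin{lem}\label{L:descent}
Let $\Xi\subset\Sigma'$ be irreducible of dimension $\ge2$, and let $\Gamma\subsetneq X$ be closed. Assume that, for a Zariski dense set of pairs $(h,h')\in\Xi^2$, the subsheaves $L_h$ and $L_{h'}$ agree generically along every component of $Y\cap Y'$ not contained in $\Gamma$. Then there is a saturated line subsheaf $L_\Xi\subset E$ such that $L_h$ is the saturation of $L_\Xi|_Y$ for general $h\in\Xi$. Moreover, the zero locus of $L_\Xi\to E$ has an $(n-2)$-dimensional component contained in all the $Y_h$, $h\in\Xi$.
\end{lem}

\begin{proof}
A component of $\YY_\Xi\times_X\YY_\Xi$ which dominates $X$ has dimension $2\dim\Xi+n-2$. The pairs with $Y=Y'$ contribute only $\dim\Xi+n-1$, which is smaller. Over the other pairs the fibres have dimension $n-2$. So the component dominates $\Xi^2$, and $\psi(y,h)=\psi(y,h')$ on it. Thus $\psi$ is constant on the general fibre of $\YY_\Xi\to X$, and it descends to a rational section of $\PP(E)$. This defines $L_\Xi$. If the general $Y_h$ contained no component of its zero locus, we would have $\deg L_\Xi=\deg L_h$, against the stability of $E$.
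\end{proof}

\begin{prop}\label{P:pair}
For general $h,h'\in\Sigma'$ one has $2\deg L_h=\deg E$, and $L_h|_C\oplus L_{h'}|_C\to E_C$ is an isomorphism outside a subset of codimension $\ge2$ in $C$. In particular, $\wY_h\cap\wY_{h'}=\emptyset$ if $n=3$.
\end{prop}

\begin{proof}
The hyperplanes containing a given $(n-2)$-dimensional variety form a set of codimension $\ge n-1>c$. By Lemma~\ref{L:descent}, it follows that $s_h\wedge s_{h'}\ne0$ on $C$. Cut $C$ with $n-3$ general hyperplanes. By Lemma~\ref{L:bertini} we get an integral curve along which $L_h$ and $L_{h'}$ are invertible. On it, $s_h\wedge s_{h'}$ is a nonzero section of a line bundle of degree $\deg E-2\deg L_h\le0$. So this degree is 0 and the section has no zero.
\end{proof}

\section{The Standard Construction}\label{S:standard}

Until the end of Section~\ref{S:ruled} we assume that $n=3$, that $X$ is neither linear nor a quadric, and that $\Sigma\subset\Ns(E)$ is an irreducible hypersurface. Let $h\in\Sigma'$ be general. Now $\Lambda$ is a point $x=x(h)$, and $\dim W=N-1\ge3$. We write $\phi=\phi_x$ and $L=L_h$. By the proof of Lemma~\ref{L:bertini}, $Y$ is not a cone with vertex $x$.

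Let $A$ be the reflexive hull of $\det E_Y\otimes L^{-2}$. It has degree 0 by Proposition~\ref{P:pair}. Let $Z$ be the finite zero scheme of $s_h$ on the smooth locus of $Y$. On $Y\setminus\{x\}$, the relative tangent bundle of $\YY\to X$ restricts to
\[
M=\mathrm{Ker}\,(W\otimes\OO_Y\to\OO_Y(1)).
\]
The relative differential of $\psi$ is the morphism
\[
\theta:M\longrightarrow\II_Z\otimes A,\qquad\theta(v)=s\wedge\partial_vs,
\]
where $s$ is a local generator of the family $(L_h)$. This is the second fundamental form of \cite[Sect.~2]{CF}.

\begin{lem}\label{L:theta}
One has $\theta\ne0$. If $Y$ is smooth, then $x\notin Z$, and the divisor $D$ of zeros of $\theta$ is a union of lines through $x$.
\end{lem}

\begin{proof}
If $\theta=0$, then $\psi$ is locally constant on the fibres of $\YY\to X$. Then $\wY_h$ meets $\wY_{h'}$ for an open set of pairs, against Proposition~\ref{P:pair}.

Let $Y$ be smooth and $w\in W$ general. The vector $(0,w)$ is tangent to $\YY$ at every point of $C_w\times\{h\}$, including $x$ if $x\in Y$. So $s\wedge\partial_ws$ is a nonzero regular section of $A|_{C_w}$. Since $C_w$ is integral and $\deg A=0$, it has no zero. Hence $C_w$ misses $Z$ and $D\setminus\{x\}$, and the assertion follows.
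\end{proof}

For general $y\in Y$, the kernel of $\theta_y$ has codimension 2 in $W$. It consists of the forms vanishing on a plane $\Pi_y\subset H$ which contains $x$ and $y$. These planes are not all equal, since $Y$ is not a plane.

\begin{prop}\label{P:dich}
One of the following holds.

\emph{Conical case:} the planes $\Pi_y$ contain a common line $\ell_h\ni x$.

\emph{Ruled case:} they form a one-parameter family without a common line.
\end{prop}

\begin{proof}
By Proposition~\ref{P:pair}, the points $h'$ such that $\wY_{h'}$ meets $\wY_h$ lie in a hypersurface of $\Sigma'$. This hypersurface contains the fibre of $\psi$ through $(y,h)$, whose tangent space at $h$ is $\mathrm{Ker}\,\theta_y$. So the spaces $\mathrm{Ker}\,\theta_y$ lie in its tangent cone, and they sweep out a hypersurface of $W$. If they form a two-dimensional family, this hypersurface is a hyperplane by (F3). This is the conical case.
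\end{proof}

In the conical case, the forms vanishing on $\ell_h$ form a hyperplane $\lambda_h\subset W$. We thus get a corank 1 distribution $\lambda$ on $\Sigma'$, with $\mathrm{Ker}\,\theta_y=\lambda_h\cap M_y$.

The next lemma will identify $E$ when $\Sigma$ is a hyperplane.

\begin{lem}\label{L:linear}
Assume that $\Sigma=x^\perp=\PP(U)$, that $L_h$ depends only on $H$, and that the general fibres of $\psi$ are unions of linear spaces. Assume also that we are not in the conical case with $\lambda$ integrable. Put $M_U=\mathrm{Ker}\,(U\otimes\OO_X\to\OO_X(1))$.

Then, after a twist, $\deg E=0$ and there is a morphism $M_U\to E$ such that $L_h$ is generated by the image of $h\in\HH^0(M_U|_Y)$.
\end{lem}

\begin{proof}
Over $X\setminus\{x\}$, the incidence variety of $\Sigma$ is the projective bundle $\PP(M_U)$. After a twist, $\psi$ is therefore given by a section of $E\boxtimes\OO_\Sigma(k)$ on it, without divisorial zeros, for some $k\ge1$. Then $L_h\simeq\OO_Y$ and $\deg E=0$. It remains to prove that $k=1$.

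For general $y$, the components of the fibres of $\psi(y,\cdot)$ are hyperplanes of $\Sigma\cap y^\perp$. Only one of them passes through a general point, so they form a pencil. Thus $\psi(y,\cdot)$ is a linear projection to $\PP^1$ followed by a map $\PP^1\to\PP^1$ of degree $k$.

Suppose that $k\ge2$. The latter map has at least two ramification points. As $y$ varies, the corresponding hyperplanes sweep out a divisor $\mathcal J\subset\PP(M_U)$ along which $\theta$ vanishes. Each component $\mathcal J_i$ dominates $X$. The lines through $x$ do not cover $X$, so by Lemma~\ref{L:theta} $\mathcal J_i$ does not dominate $\Sigma$. Its image is a hypersurface $\Sigma_i\subset\Sigma$.

The components of the fibres of $\mathcal J_i\to X$ are linear spaces of codimension 2 in $\Sigma$. They correspond to lines in $\PP(U^*)$ which cover the threefold $\phi(X)$, so they form a family of dimension at least 2. By (F3), $\Sigma_i$ is a hyperplane. Hence there are at least two such hyperplanes $\Sigma_1,\Sigma_2$, and the pencil which they span cuts out the fibres of $\psi(y,\cdot)$ for general $y$. This is the conical case with $\lambda$ integrable, a contradiction.
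\end{proof}

\section{The conical case}\label{S:conical}

\begin{lem}\label{L:int}
\emph{(a)} Either $\lambda$ is integrable, or $N=4$.

\emph{(b)} If $\ell_h\not\subset Y$, then $A\simeq\OO_Y$. If $\ell_h\subset Y$, then $D$ is a line and $A\simeq\OO_Y(D-\ell_h)$.
\end{lem}

\begin{proof}
Let $\alpha$ be a local 1-form defining $\lambda$. On a general fibre of $\YY\to X$, $\lambda$ restricts to the kernel of $d\psi$, which is integrable. So $\alpha\wedge d\alpha\in\bigwedge^3W^*$ vanishes on $M_y$ for general $y\in Y$. This means that it is divisible by the linear forms $\phi(y)$, and these span $W^*$. Hence $\alpha\wedge d\alpha=0$ or $\dim W=3$.

On $Y\setminus\{x\}$, the morphism $\alpha:M\to\OO_Y$ has the same kernel as $\theta$, and its image is the ideal of $\ell_h\cap Y$. So $A(-D)$ is $\OO_Y$ or $\OO_Y(-\ell_h)$, according to the case. Since $\deg A=0$, (b) follows.
\end{proof}

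If $A\simeq\OO_Y$, then $\nu_h(e)=(s_h\wedge e)\,s_h$ defines a nilpotent endomorphism of $E_Y$, which vanishes at finitely many points at most. For $Y\ne Y'$, Kodaira vanishing gives $\HH^0(\OO_{Y\cap Y'})=\CC$. Therefore
\begin{equation}\label{trace}
\mathrm{tr}(\nu_h\nu_{h'})=-(s_h\wedge s_{h'})^2\quad\text{is constant on }Y\cap Y'.
\end{equation}

\begin{prop}\label{P:integrable}
If $\lambda$ is integrable, then case \emph{(i)} or \emph{(iv)} of Theorem~\ref{T:three} holds.
\end{prop}

\begin{proof}
Let $\Xi_0$ be a small ball in the leaf through $h$. It has dimension $N-2\ge2$. For general $y$, the map $\psi(y,\cdot)$ is locally constant on $\Xi_0\cap y^\perp$.

\emph{Step 1: $\ell_h\subset Y$.} Otherwise $A\simeq\OO_Y$. For an open set of pairs in $\Xi_0^2$, the section $s_h\wedge s_{h'}$ has a zero on $Y\cap Y'$. By \eqref{trace} it then vanishes along all of $Y\cap Y'$. Applying Lemma~\ref{L:descent} to the Zariski closure of $\Xi_0$, we find a curve contained in all the members of $\Xi_0$. For dimension reasons it is a line $\ell$, and $\Xi_0$ is open in $\ell^\perp$. So $\ell_h=\ell\subset Y$ after all.

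\emph{Step 2: $\ell=\ell_h$ is constant along the leaves.} Let $\mathcal K$ be the kernel of $dh:\NN_{\ell/X}\to\OO_\ell(1)$. It is a line subbundle of $\NN_{\ell/X}$. If $Y$ is smooth, its degree is $\deg\NN_{\ell/X}-1$. If $Y$ has a node at $x$, its degree is $\deg\NN_{\ell/X}$, and $X$ is not a scroll. In both cases $\deg\mathcal K\le0$, by (F1).

Let $h(u)\in V$ be a local parametrization of the leaf. Let $p(u)\in V^*$ be a vector in the two-dimensional space $\hat\ell$ representing $\ell_{h(u)}$. Differentiating $\langle h,p\rangle=\langle\partial_ih,p\rangle=0$ gives
\begin{equation}\label{deriv}
\langle h,\partial_jp\rangle=0,\qquad\langle\partial_ih,\partial_jp\rangle=-\langle\partial_i\partial_jh,p\rangle .
\end{equation}
By the first identity, $\partial_j\ell\in\HH^0(\mathcal K)$. If these sections are not all zero, then $\mathcal K$ is trivial and $\partial_j\ell=a_j\kappa$, with $a=(a_j)\ne0$ and $\kappa$ nowhere zero. Thus $\kappa$ is an injective linear map $\hat\ell\to V^*/\hat\ell$. By the second identity, the matrix $(a_j\langle\partial_ih,\kappa(p)\rangle)$ is symmetric. So the vector $(\langle\partial_ih,\kappa(p)\rangle)_i$ is proportional to $a$ for every $p\in\hat\ell$. This vector determines $\kappa(p)$, because $h$ and the $\partial_ih$ span $\ell^\perp$. This contradicts the injectivity of $\kappa$.

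\emph{Step 3: subsheaves of $E$.} Now $\Xi_0$ is a ball in the linear space $\ell^\perp$. The sets $\Xi_0\cap y^\perp$ are convex, so $\psi(y,\cdot)$ is constant on them, and Lemma~\ref{L:descent} applies with $\Gamma=\ell$. Let $T$ be the curve parametrizing the leaves. We obtain a nonconstant family of lines $\ell_t$, sweeping out a surface $R$, with $\Sigma=\overline{\bigcup_t\ell_t^\perp}$. We also obtain a family of saturated subsheaves $s_t:L_t\to E$, where $s_t$ vanishes to some order $k\ge1$ along $\ell_t$. A general $Y\supset\ell_t$ is smooth, and $L_h=L_t|_Y(k\ell_t)$. For general $t,t'$, Proposition~\ref{P:pair} shows that $s_t\wedge s_{t'}$ vanishes on a divisor $S_{tt'}$ of degree $2k$.

For general $Y\supset\ell_t$, the effective divisor $S_{tt'}|_Y-k\ell_t$ is the zero divisor of $s_h\wedge s_{t'}$. It has degree $k$, and multiplicity at least $k$ at the point $\ell_{t'}\cap H$. So it consists of lines through this point. A general hyperplane through $\ell_t$ can contain a moving member of a one-parameter family of lines only if the members meet $\ell_t$. Hence:

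$(*)$ \emph{A component of $S_{tt'}$ is either swept out by lines meeting both $\ell_t$ and $\ell_{t'}$, or is a plane containing $\ell_t$, $\ell_{t'}$ or a common point of the two.}

\emph{Step 4: assume that $S_{tt'}$ is not constant.} Let $G$ be a moving component. If $G$ depended on $t$ only, all the $s_{t'}$ would be proportional at a general point of $X$, which is false. So $G$ moves with $t'$ when $t$ is fixed, and conversely. In particular it is not a plane through $\ell_{t'}$, since $X$ contains only finitely many such planes. By $(*)$, for general $t$ the lines meeting $\ell_t$ cover $X$.

If $X$ is not a scroll, only finitely many lines pass through a general point. One of them must meet all the $\ell_t$, and it does not lie on $R$. So the $\ell_t$ have a common point, and $X$ is a cone with this vertex, which is absurd.

Thus $X$ is a scroll. The lines meeting a line contained in a fibre do not cover $X$, so the $\ell_t$ are directrices. By $(*)$, $S_{tt'}=kQ_{tt'}$, where $Q_{tt'}$ is the smooth quadric swept out by the lines joining $\ell_t$ and $\ell_{t'}$ in the fibres. These quadrics cover $X$, hence so do the directrices. Therefore $X=\PP^1\times\PP^2$ in its Segre embedding, and $Q_{tt'}\in|\OO(0,1)|$.

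Let $f$ be a ruling of $Y$. Then $Q_{tt'}|_Y\sim\ell_t+f$, so $A\sim k(f-\ell_t)$ and $D\sim kf-(k-1)\ell_t$. Since $D\cdot f\ge0$, we get $k=1$. The zero scheme of $s_t$ lies in all the $Q_{tt'}$, so it equals $\ell_t$. As $\mathrm{Ext}^1(\II_{\ell_t}(0,1),\OO_X)\simeq\CC$, the bundle $E\otimes L_t^{-1}$ is the pull-back of $T_{\PP^2}(-1)$. This is case (i).

\emph{Step 5: assume that $S_{tt'}=S$ is constant.} Then $L_t$ is constant, and we may take $L_t=\OO_X$. The sections $s_t\wedge s_{t'}$ are proportional to one another. By Cramer's rule the $s_t$ lie in a pencil, which is spanned by $s_t$ and its derivative $\dot s_t$ for general $t$. If $k\ge2$, then $\dot s_t$ vanishes on $\ell_t$, so the whole pencil vanishes on $R$. This is impossible because $L_t$ is saturated. Hence $k=1$, $\deg S=2$ and $R\subset S$.

If $R$ is a quadric, we are in case (iv). Let $R$ be a plane. The points $\ell_t\cap\ell_{t'}$ are zeros of the whole pencil, so they are not dense in $R$. Hence the $\ell_t$ pass through a point, at which $S$ is singular. Two distinct planes of $X$ through this point would meet along a line with normal bundle $\OO(1)^{\oplus2}$, which (F1) excludes. So $S=2R$, and we are again in case (iv).
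\end{proof}

\begin{prop}\label{P:contact}
If $\lambda$ is not integrable, then case \emph{(ii)} of Theorem~\ref{T:three} holds.
\end{prop}

\begin{proof}
By Lemma~\ref{L:int}, $X\subset\PP^4$ is a hypersurface, of degree $d\ge3$.

\emph{Step 1: $A\simeq\OO_Y$.} We may assume that $\ell_h\subset Y$. If $Y$ were smooth, then $\NN_{\ell_h/Y}$ would have negative degree. By the first identity of \eqref{deriv}, which does not use integrability, $\lambda$ would be the kernel of the differential of $h\mapsto\ell_h$. So it would be integrable.

Thus $\Sigma=X^\vee$, which has degree $d(d-1)^2\ge3$. Take three of its points $h,h',h''$ on a general line. On the corresponding smooth plane curve $C$, Proposition~\ref{P:pair} gives $L_h\simeq E_C/L_{h''}\simeq L_{h'}$. So $A|_C=\OO_C(D-\ell_h)$ is trivial. Since $C$ is a general plane section of $Y$ and has positive genus, $D=\ell_h$.

\emph{Step 2: $L$ is invertible and $x\notin Z$.} By Lemma~\ref{L:theta} we may assume that $\Sigma=X^\vee$. Choose $\nu_{h'}$ holomorphically for $h'$ in a small ball $\mathbb B\subset\Sigma'$ around $h$. By \eqref{trace} and Hartogs' theorem, $\gamma(h')=\mathrm{tr}(\nu_h\nu_{h'})$ is a holomorphic function on $\mathbb B$. For general $y\in Y$, the restriction of $-\gamma$ to $\mathbb B\cap y^\perp$ is the square of a function vanishing at $h$ with differential $\theta_y$. So $\gamma$ has order 2 at $h$, and its quadratic part vanishes on the plane $\lambda_h$.

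If $\nu_h(x)=0$, then $\gamma$ vanishes on $\mathbb B\cap x^\perp$. By (F2) this surface has an ordinary node at $h$, so the quadratic part of $\gamma$ is nondegenerate, a contradiction. Hence $\nu_h(x)\ne0$, and $L$ is a subbundle near $x$.

By the Lefschetz theorem, $\mathrm{Pic}\,Y/\mathbb Z\eta$ is torsion free. After a twist we may therefore assume that $\det E=\OO_X$ and $L=\OO_Y$. We get an exact sequence
\[
0\longrightarrow\OO_Y\longrightarrow E_Y\longrightarrow\II_Z\longrightarrow0 .
\]

\emph{Step 3: $Z$ has length at least $2$.} Otherwise $\HH^1(E_Y(j))=0$ for $j\ge0$. Since $\omega_Y=\OO_Y(d-4)$ and $d\ge3$, duality gives $\HH^1(E_Y(-j))=0$ for $j\ge1$. By ascending induction from $j\ll0$, we get $\HH^1(E(j))=0$ for $j\le-1$. Then $s_h$ lifts to $X$, against stability.

\emph{Step 4: $\Sigma$ is a hyperplane.} As in Step 2, $\beta(h')=s_h\wedge s_{h'}$ is a holomorphic function on $\mathbb B$. Its differential at $h$ restricts to $\theta_y$ on $M_y$. So $\Theta=\{\beta=0\}$ is a smooth surface germ, tangent to $\lambda_h$.

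The scheme $\{(z,h')\in Z\times\mathbb B: h'(z)=0\}$ is contained in $Z\times\Theta$, because $s_h$ vanishes on $Z$. Since $x\notin Z$, it is smooth over $Z$ of relative dimension 2. Hence it equals $Z\times\Theta$ near $Z\times\{h\}$. So every member of $\Theta$ contains $Z$, and by Step 3, $\Theta$ is open in a plane.

Thus $\Sigma$ contains the plane tangent to $\lambda$ at its general point. If $\Sigma$ were not a hyperplane, these planes would form a one-parameter family by (F3), and they would be leaves of $\lambda$. So $\Sigma=x^\perp$.

\emph{Step 5: identification of $E$.} Since $h^0(E_Y)=1$, the subsheaf $L_h$ depends only on $H$. The fibre of $\psi$ through $(y,h)$ is locally the line $\Theta\cap y^\perp$. Lemma~\ref{L:linear} gives a generically surjective morphism $M_U\to E$. Its kernel is $\OO_X(j)$ for some $j$. Comparing degrees gives $j\ge-1$, and $\HH^0(M_U)=0$ gives $j=-1$.

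As $X$ lies on no quadric, the inclusion $\OO_X(-1)\to M_U$ comes from some $\omega\in\bigwedge^2U$. If $\omega=u_1\wedge u_2$, then $\lambda_h=\langle h,u_1,u_2\rangle/\CC h$, which is integrable. So $\omega$ is nondegenerate. On $X\setminus\{x\}$, the quotient $M_U/\OO_X(-1)$ is then the pull-back of the null correlation bundle of $\omega$. It has trivial determinant, so it maps isomorphically onto $E$.

Suppose that $x\in X$, and consider a punctured affine neighbourhood of $x$. There, $\HH^1$ vanishes for $\OO_X(-1)$ and for $E$, hence for $M_U$. But this $\HH^1$ contains the cokernel of $U\otimes\HH^0(\OO)\to\HH^0(\OO(1))$, which is nonzero. So $x\notin X$.
\end{proof}

\section{The ruled case}\label{S:ruled}

Let $f$ be an irreducible component of a general fibre of $y\mapsto\Pi_y$, and let $\Pi\supset f$ be the corresponding plane. The curve $f$ is not a line through $x$, since $Y$ is not a cone with vertex $x$.

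\begin{lem}\label{L:cases}
One has $N\ge5$, the surface $Y$ is smooth, and one of the following holds:

\emph{(a)} $\Sigma$ is a hyperplane;

\emph{(b)} $X$ is a scroll and $f$ is a line;

\emph{(c)} $N=5$, $\dim\Sigma^\vee=4$, and the lines $\phi(\Pi)$ form a ruling of a smooth quadric surface.
\end{lem}

\begin{proof}
If $Y$ is covered by lines, a general one avoids $x$ and has $\deg\NN_{\ell/X}\ge1$. By (F1), $X$ is then a scroll, so $N\ge5$.

Suppose that $N=4$. The plane $\Pi$ is not tangent to $Y$ along $f$, since otherwise $Y$ would be a cone with vertex $x$. So $\Pi\cap Y=f+f'$ with $f\not\subset f'$. The planes do not form a pencil, so at least two of them pass through a general point of $Y$. Only one curve $f$ does, so $f'\ne0$. The local intersection numbers of $f$ and $f'$ on $Y$ are the same as in $\Pi$, except that they drop by $1/2$ if both curves pass through a node of $Y$. Since $f$ moves,
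\[
0\le f^2=\deg f-f\cdot f'\le\deg f-\deg f\deg f'+\tfrac12 .
\]
So $f'$ is a line. It moves, because the planes have no common line. Then $X$ is a scroll, a contradiction. Hence $N\ge5$.

Now assume that $f$ spans $\Pi$ and that $\Sigma$ is not a hyperplane. We claim that $\Pi^\perp\subset\Sigma$. Over the smooth locus of $\psi$, let $\mathcal R$ be the component of $\YY\times_{\PP(E)}\YY$ containing the diagonal. Its dimension is $2N-2=\dim(\Sigma'\times\Sigma')$. By Proposition~\ref{P:pair} its image $\Theta\subset\Sigma'\times\Sigma'$ is not dense. So $\Theta$ is a hypersurface, and the general fibre of $\mathcal R\to\Theta$ is a curve.

Let $(y,h,h')\in\mathcal R$ be general, and let $\Gamma\subset Y\cap Y'$ be the component through $y$ of this fibre. The tangent space of $\Theta$ at $(h,h')$ meets $W\oplus0$ in a hyperplane. This hyperplane contains $\mathrm{Ker}\,\theta_{y'}$ for general $y'\in\Gamma$, so the planes $\Pi_{y'}$ contain a common line. As we are in the ruled case, $\Pi_{y'}$ must be constant along $\Gamma$. Hence $\Gamma=f$ and $H'\supset\Pi$. The fibre of $\psi$ through $(y,h)$ is therefore locally contained in $\Pi^\perp$. Both have dimension $N-3$, which proves the claim.

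The second fundamental form of $\Sigma$ at $h$ is nonzero, and by the claim it vanishes on the spaces $\mathrm{Ker}\,\theta_y$. These sweep out an irreducible hypersurface of $W$ which is not a hyperplane. So it is the quadric defined by this form. This quadric contains linear spaces of codimension one in it, so its rank is at most 4 and they all contain its vertex. But the $\mathrm{Ker}\,\theta_y$ have zero intersection, because $Y$ spans $H$. So the form is nondegenerate and $\dim W=4$. By (F2) this gives (c).

In all three cases $\Sigma\ne X^\vee$, so $Y$ is smooth.
\end{proof}

\begin{lem}\label{L:ruled}
The curves $f$ are the general fibres of a morphism $\pi:Y\to B_0$ onto a smooth curve. One has $A\cdot f=-\deg f$ and $Z\subset D$. If $x\notin X$, then $D=0$. If $x\in X$, then $D$ is a line through $x$ contained in a fibre of $\pi$.
\end{lem}

\begin{proof}
If $x\in X$, let $\widehat Y$ be the blow-up of $Y$ at $x$, with exceptional curve $e$. Otherwise put $\widehat Y=Y$ and $e=0$. The map $\phi$ is regular on $\widehat Y$, and the lines $\phi(\Pi)$ have no common point. So the curves $f$ define a morphism $\pi:\widehat Y\to B_0$.

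Let $F$ be the rank 2 bundle on $B_0$ of linear forms on the lines $\phi(\Pi)$. We have $\deg F\ge2$, since these lines do not form a pencil. There are epimorphisms $W\otimes\OO\to\pi^*F\to\OO(\eta-e)$. Let $A_0$ be the kernel of the second one. On $Y\setminus\{x\}$, the induced epimorphism $M\to A_0$ has the same kernel as $\theta$. So the image of $\theta$ is $A(-D)\simeq A_0$ there. As $x\notin Z$, this shows that $Z\subset D$.

From $c_2(\pi^*F)=0$ we get $A_0\cdot(\eta-e)=0$, so
\begin{equation}\label{degree}
-\deg D=A_0\cdot\eta=A_0\cdot e .
\end{equation}
This is 0 if $x\notin X$. If $x\in X$, it equals $(\deg F)(e\cdot f)-1$. Then $e\cdot f=0$, so $\pi$ descends to $Y$, and $D$ is a line. By Lemma~\ref{L:theta}, $x\in D$. A general $\Pi$ meets $D$ only at $x$, and $x\notin f$, so $D\cdot f=0$. In all cases $A\cdot f=A_0\cdot f=-\deg f$.
\end{proof}

\begin{prop}\label{P:spinor}
Assume that \emph{(c)} holds, or that $\Sigma=x^\perp$ and $\phi(X)$ is a smooth quadric threefold. Then case \emph{(iii)} of Theorem~\ref{T:three} holds.
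\end{prop}

\begin{proof}
In both cases $N=5$ and $x\notin X$; in the second case this is because $\phi(X)$ contains no plane. So $D=0$ and $Z=\emptyset$. The surface $\phi(Y)$ is a smooth quadric, and $\pi^*F\simeq G^{\oplus2}$ with $G=\phi^*\OO(1,0)$.

Consider the vector bundle $E'=\mathrm{Ker}\,(E\to E_Y/L)$. The surface $\wY_h\subset\PP(E)$ is the zero scheme of the morphism from $E'$ to the tautological quotient of $E$. Its normal bundle is therefore $\mathcal Hom(E'_Y,E_Y/L)$, an extension of $\OO_Y(1)$ by $A$. The Kodaira--Spencer map from $W\otimes\OO_Y$ to this bundle lifts the evaluation map and restricts to $\theta$ on $M$. So it is surjective with kernel $\mathrm{Ker}\,\theta$, and
\[
\mathcal Hom(E'_Y,E_Y/L)\simeq G^{\oplus2}.
\]
In particular $\mathcal End\,E'_Y$ is trivial. Since $\HH^i(\OO_Y(-j))=0$ for $i\le1$ and $j\ge1$, we get $\HH^i(\mathcal End\,E'(-1))=0$ for $i\le1$. So $\mathrm{End}\,E'$ is the algebra of $2\times2$ matrices. After a twist, $E'=\OO_X^{\oplus2}$, and there is an exact sequence
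\[
0\longrightarrow\OO_X^{\oplus2}\longrightarrow E\longrightarrow G\longrightarrow0 .
\]
It follows that $\det E=\OO_X(1)$ and $L=\phi^*\OO(0,1)$.

For a smooth threefold in $\PP^5$, one has $\HH^1(\OO_X)=0$ by \cite{Ba70}, and $\HH^0(\OO_X(1))=V$ by Zak's theorem on linear normality \cite[Ch.~II]{Za93}. In particular the twist does not depend on $h$, and $h^0(\OO_Y(1))=5$. Since $\HH^0(A^{\pm1})=0$, the base point free pencil trick gives $h^0(G)=h^0(L)=2$. So $E$ is globally generated and $h^0(E)=4$.

We obtain a morphism from $X$ to the Pl\"ucker quadric, defined by a linear map $\bigwedge^2\HH^0(E)\to V$, such that $E$ is the pull-back of a spinor bundle. Let $Q\supset X$ be the pull-back of the Pl\"ucker quadric. Choose a basis of $\HH^0(E)$ whose first two elements come from $E'$. Then $p_{12}=h$, and $p_{13},p_{14},p_{23},p_{24}$ restrict to a basis of $W=\HH^0(L)\otimes\HH^0(G)$. So $Q\cap H$ is the cone over $\phi(Y)$ with vertex $x$.

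In case (c) it follows that $Q=\Sigma^\vee$. Its dual is a hypersurface, so $Q$ is smooth. In the other case $Q\cap H$ is singular at the fixed point $x$ for all general $H\ni x$. So $Q$ is the cone over $\phi(X)$ with vertex $x$.
\end{proof}

\begin{prop}\label{P:fibred}
If $\Sigma=x^\perp$ and $\phi(X)$ is not a smooth quadric, then case \emph{(v)} of Theorem~\ref{T:three} holds.
\end{prop}

\begin{proof}
The threefold $X'=\phi(X)$ is not linear, since $N\ge5$. As $h$ varies, the lines $\phi(\Pi)\subset X'$ form an irreducible family of dimension at least $N-(N-3)=3$. We recall the classical argument for this situation (cf.\ \cite{Se48}). The lines through a general point sweep out a two-dimensional cone. If this cone were not a union of planes, a general hyperplane section of $X'$ would be doubly ruled, and $X'$ would be a smooth quadric. So, by (F3), the lines lie in a one-parameter family of planes $P_b\subset X'$, parametrized by a smooth irreducible curve $B$.

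Only one $P_b$ passes through a general point of $X'$, because the ruled surface $\phi(Y)$ is not a plane. We get a rational map $\rho:X\dashrightarrow B$ whose restriction to $Y$ factors through the morphism $\pi$. If $\rho$ were not a morphism, it would have a base curve, and this would give a base point on $Y$. So $\rho$ is a fibration with centre $x$, where $\VV$ is the bundle of linear forms on the $P_b$. Put
\[
E_0=\mathrm{Ker}\,(\rho^*\VV\to\OO_X(1)),\qquad\text{so that}\quad E_0^*=\EE_\rho .
\]
The bundle $F$ is the pull-back of $\VV/h\OO_B$. Hence $\det E_0|_Y=A(-D)$, and $\deg E_0=-\deg D$.

Suppose that two points of $\Sigma'$ over $H$ gave distinct subsheaves $L$ and $L'$. Comparing degrees, we would have $E_Y=L\oplus L'$ and $A'=A^{-1}$. But both $A$ and $A'$ have negative degree on the fibres of $\rho|_Y$. So $L_h$ depends only on $H$.

The kernel of $\theta_y$ consists of the forms vanishing on $P_{\rho(y)}\cap H$. So $\psi(y,\cdot)$ is a function of the image of $h$ in $\PP(E_{0,y})$. Lemma~\ref{L:linear} now applies, and the morphism $M_U\to E$ factors through an injection $E_0\to E$, with $\deg E=0$. If $x\notin X$, this is an isomorphism.

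If $x\in X$, its determinant vanishes on a plane $P$. We have $x\in P$, because $E_0$ is not locally free at $x$. The quotient $E/E_0$ is a torsion free $\OO_P$-module of rank 1. Dualizing gives
\[
0\longrightarrow E^*\longrightarrow\EE_\rho\longrightarrow\OO_P(j)\longrightarrow0
\]
for some $j$. The plane $P$ lies in a fibre of $\rho$, so $\EE_\rho|_P\simeq\OO_P\oplus\II_{x,P}(1)$. The epimorphism is thus given by two forms on $P$, of degrees $j$ and $j-1$, without common zero. Hence $j\in\{0,1\}$. Finally, $E^*$ is a twist of $E$.
\end{proof}

\begin{prop}\label{P:scroll}
If \emph{(b)} holds and $\Sigma$ is not a hyperplane, then $E$ is a twist of $T_{X/B}$, where $X\to B$ is the scroll projection.
\end{prop}

\begin{proof}
Suppose first that $\Ns(E)=\PP^\vee$. Apply the cases already settled to $x^\perp$, for some $x\notin X$. Case (ii) is excluded because $N\ge5$, case (iii) because $Q_3$ contains no plane, and case (iv) because $x\notin X$. In case (v), $\rho$ contracts the planes of $X$, and the relative Euler sequence gives $\EE_\rho=T_{X/B}(-1)$.

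We now assume that $\Ns(E)\ne\PP^\vee$, and look for a contradiction. The curves $f$ are the rulings of $Y\to B$. Since $\mathrm{Pic}\,X\simeq\mathrm{Pic}\,Y$, we may twist $E$ so that the $L_h$ come from $\mathrm{Pic}^0B$. Then $\deg E=0$, and $Z$ has length $z=c_2(E)\cdot\eta$. On a general ruling, $E_f\simeq\OO\oplus\OO(-1)$ and $L|_f$ is the trivial subbundle. By semicontinuity, $E$ has this splitting type on a general line of a general fibre.

Let $Y'$ be any smooth hyperplane section whose general ruling has this splitting type. Then $E_{Y'}$ has a saturated line subsheaf $L'$ coming from $B$. If $Z'$ is its zero scheme, computing $c_2$ gives
\[
\deg L'=\mathrm{length}\,Z'-z .
\]
Since $\Ns(E)\ne\PP^\vee$, we must have $z\ge1$. By Lemma~\ref{L:ruled}, $D$ is a ruling containing $Z$, so $E_D\simeq\OO(z)\oplus\OO(-1-z)$. If $Y'\supset D$, then $\mathrm{length}\,Z'\ge z$. Hence $D^\perp\subset\Ns(E)$. The union of the spaces $D^\perp$ contains a dense subset of $\Sigma$, so its closure is $\Sigma$. By (F3), the lines $D$ form a one-parameter family $(\ell_t)$, which we take to be complete, and $\Sigma=\bigcup_t\ell_t^\perp$.

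By semicontinuity, every smooth member $Y_0$ of $\Sigma$ carries a nonzero morphism $s_0:L_0\to E_{Y_0}$ with $L_0\in\mathrm{Pic}^0B$. We distinguish two cases.

\emph{The $\ell_t$ lie in a single fibre.} They form a curve of degree at least 2 in the dual plane, and its tangent at $D$ is the pencil with centre $x$. Let $p\in Z$. Since $p\ne x$, a second line $\ell_t\ne D$ passes through $p$. Let $Y_0\supset\ell_t$ be general. It is smooth and contains no ruling of $Y$, so $C=Y\cap Y_0$ is irreducible. On $C$, $s_h\wedge s_0$ is a section of a line bundle of degree 0, and it vanishes at $p$. So it is zero.

Thus, for general $y\in Y$ and general $Y_0\supset\ell_t\cup\{y\}$, the line $L_h(y)$ is the fibre at $y$ of the trivial subbundle of $E_{f_0}$, where $f_0$ is the ruling of $Y_0$ through $y$. But $f_0$ is a general line through $y$ in its fibre. So $\psi(y,\cdot)$ is constant, against Lemma~\ref{L:theta}.

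\emph{Two general lines $\ell_t,\ell_{t'}$ lie in distinct fibres.} Let $K\simeq\PP^3$ be their span; it contains no fibre. Suppose that a general fibre meets $K$ in a line. These lines sweep out a smooth ruled surface in $K$, hence a quadric $S$. Its other ruling consists of the directrices meeting $\ell_t$. So $S$ does not depend on $t'$, and $\Sigma=S^\vee$. Then $Y$ contains a directrix through $x$. It lies in all the planes $\Pi=\langle x,f\rangle$, which is impossible in the ruled case.

So a general fibre meets $K$ in at most one point, and a general $Y_0\in K^\perp$ is smooth. As $\dim K^\perp\ge1$, we may assume that $Y_0^\vee\ne\Sigma$. If $s_0$ had finitely many zeros, their length would be $z$. But $s_0$ has at least $z$ zeros on each of $\ell_t$ and $\ell_{t'}$. So the saturation $L_1$ of $L_0$ has positive degree.

For general $h\in\Sigma'$, the curve $Y\cap Y_0$ is irreducible because $h\notin Y_0^\vee$. Comparing degrees shows that $L_h$ agrees with $L_1$ along it. Then, for general $h$ and $h'$, the surfaces $\wY_h$ and $\wY_{h'}$ meet over $Y\cap Y'\cap Y_0$. This contradicts Proposition~\ref{P:pair}.
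\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:three}]
For $X=Q_3$, necessity is proved in \cite{CF}. For the other threefolds, Propositions~\ref{P:integrable} and~\ref{P:contact} settle the conical case. Lemma~\ref{L:cases} and Propositions~\ref{P:spinor}, \ref{P:fibred} and~\ref{P:scroll} settle the ruled case.

Conversely, let $h\in\Sigma$ be general. A null correlation bundle has a section on every plane, which gives (ii). A spinor bundle has a line subbundle of half its degree on a smooth quadric surface, and on the smooth locus of a tangent hyperplane section of the quadric fourfold. This gives (iii) and the first part of (i). In case (iv), $\deg E=2$ and $E_Y$ has a section vanishing on a line. In case (v), the computation \eqref{degree} shows that $\deg\EE_\rho$ is 0 if $x\notin X$ and 1 if $x\in X$. So $\deg E=0$, while $h$ defines a nonzero morphism $E_Y\to\OO_Y$. Finally, for a scroll, $T_{X/B}(-1)=\EE_\rho$ for every centre $x\notin X$.
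\end{proof}

\begin{rmk}
Each of the five cases occurs for a stable bundle. In cases (ii) and (iii) with $X$ a complete intersection, $\mathrm{Pic}\,X=\mathbb Z\eta$ and the normalized bundle has no sections, so it is stable. For (iv), let $X$ contain a smooth quadric $S$ and no plane, and put
\[
E^*=\mathrm{Ker}\,(\OO_X^{\oplus2}\twoheadrightarrow\OO_S(0,j)),\qquad j\ge1 .
\]
A destabilizing subsheaf of $E^*$ would be $\OO_X(-G)$ with $G$ effective of degree at most 1. So $G=0$, but $\HH^0(E^*)=0$.

For (i) and (v), let $X'\to B$ be a threefold scroll. Let $X$ be either $X'$, or a smooth hypersurface section of the cone over $X'$ which avoids the vertex. Let $E$ be the pull-back of $\Omega_{X'/B}(1)$ to $X$. On the preimage $Y$ of a general hyperplane section of $X'$, it is an extension of $\det E_Y$ by $\OO_Y$, both of degree 0. A destabilizing line subsheaf of $E$ would restrict either to this $\OO_Y$ or to a complement of it. By the Lefschetz theorem it would be $\OO_X$ or $\det E$. The first is impossible because $\HH^0(E)=0$. The second gives a section of $E^*$ with no zero on $Y$. But $c_2(E^*)$ is positive on the fibres over $B$, so this section vanishes on a curve, which meets $Y$. Hence $E$ is stable.
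\end{rmk}

\section{Restrictions in higher dimension}\label{S:high}

We use the following special case of a theorem of Langer \cite[Thm.~5.2]{La04}. Put $\Delta=4c_2(E)-c_1(E)^2$. If $E$ is stable and $\Delta\cdot\eta^{n-2}\le0$, then $E$ is stable on every normal hyperplane section of $X$.

\begin{proof}[Proof of Theorem~\ref{T:high}]
Let $n\ge4$, and let $\Sigma\subset\Ns(E)$ be irreducible of codimension $c\le n-2$. We keep the notation of Section~\ref{S:pairs}. Put $\xi=\frac12c_1(T_{\PP(E)/X})$. The rational cohomology of $\PP(E)$ is free over that of $X$ with basis $1,\xi$, and $\xi^2=-\Delta/4$. For general $h$ we can write
\[
[\wY_h]=\xi\eta+a,\qquad a\in\HH^4(X,\mathbb Q).
\]
By Proposition~\ref{P:pair}, for general $h,h'$ the intersection $\wY_h\cap\wY_{h'}$ lies over a subset of $X$ of dimension at most $n-4$. All its components have dimension at least $n-3$. So the intersection is proper, and each component is the full preimage of an $(n-4)$-dimensional subvariety of $X$. Thus $[\wY_h]^2$ is the pull-back of an effective, possibly zero, class $\kappa\in\HH^8(X,\mathbb Q)$. Expanding the square gives
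\begin{equation}\label{square}
\eta\, a=0,\qquad a^2-\tfrac14\Delta\eta^2=\kappa .
\end{equation}
If $a=0$, then $\Delta\cdot\eta^{n-2}\le0$. Since $Y$ is normal, this contradicts Langer's theorem. So $a\ne0$.

If $n\ge5$, multiplication by $\eta$ is injective on $\HH^4(X,\mathbb Q)$ by the hard Lefschetz theorem. So \eqref{square} is impossible, and $\Ns(E)$ has codimension at least $n-1$.

Let $n=4$, and suppose that $Y$ is smooth. Then $L_h$ extends to a line bundle $L$ on $X$, and $a=\eta\, b$ with $b=\frac12c_1(E)-c_1(L)$. By \eqref{square}, $\eta^2b=0$, so $b=0$ by the hard Lefschetz theorem. This is a contradiction. Hence $\Sigma\subset X^\vee$, and in particular $\Ns(E)\ne\PP^\vee$.

It remains to consider the case where $n=4$ and $\Sigma=X^\vee$ is a hypersurface. On a general hyperplane section $X_3$ of $X$, the bundle $E$ is stable. A general hyperplane section of $X_3$ has the form $X_3\cap Y_h$ with $h\in\Sigma$ general, and $L_h$ destabilizes $E$ on it. So $(X_3,E|_{X_3})$ is one of the exceptions in the three-dimensional case of Corollary~\ref{C:barth}, which does not depend on the present theorem. By (F1), $X$ is linear, a quadric or a scroll. As $X^\vee$ is a hypersurface, $X$ is a quadric. Then $E|_{X_3}$ is a twist of the spinor bundle, so it has no intermediate cohomology. By the restriction sequence and Serre duality, neither does $E$. By Kn\"orrer's theorem \cite{Kn87}, an indecomposable rank 2 bundle without intermediate cohomology on the quadric fourfold is a twist of a spinor bundle. These bundles are indeed not stable on the tangent hyperplane sections.

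Finally, we show that the bounds are attained. For $n=4$, let $X\subset\PP^6$ be a smooth section of the cone over the quadric fourfold $Q_4$ by a hypersurface of degree at least 2 which avoids the vertex. Let $E$ be the pull-back of a spinor bundle, normalized so that $\det E=\OO_X(-1)$. It is stable, since $\mathrm{Pic}\,X=\mathbb Z\eta$ and $\HH^0(E)=0$. The set $\Ns(E)$ contains $Q_4^\vee$, which has codimension 2 in $\PP^\vee$.

For $n\ge5$, let $X=\PP^2\times\PP^{n-2}$ in its Segre embedding, and fix $k\ge(n-1)/2$. Let $u,v$ be independent linear forms on $\PP^2$, with common zero $p$, and let $\Gamma=\{u^k=v^k=0\}$. Serre's construction gives a vector bundle $G$ on $\PP^2$ and an exact sequence
\[
0\longrightarrow\OO\longrightarrow G\longrightarrow\II_\Gamma(1)\longrightarrow0 .
\]
The pull-back $E$ of $G$ to $X$ has degree $n-1$. It is stable, because every subsheaf $\OO(i,j)\subset E$ has $i\le0$ and $j\le0$. On an integral hyperplane section containing $K=\{p\}\times\PP^{n-2}$, the section of $E$ vanishes to order at least $k$ along the divisor $K$. So $\Ns(E)$ contains $K^\perp$, which has codimension $n-1$.
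\end{proof}

\end{document}
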